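\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dv}{div}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Multi-solitary waves for the 3D Zakharov system]
{Multi-Solitary Waves for the Three-Dimensional Zakharov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

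\begin{abstract}
We construct solutions of the three-dimensional Zakharov system which converge
in the energy space to a sum of travelling ground states with arbitrary distinct
subsonic velocities. For each profile, at most one frequency is excluded. No
stability or nondegeneracy of the profiles is assumed. The rate of convergence
is $t^{-2}$, and this is in general optimal. The proof combines an approximate
solution of infinite order, built on the advanced acoustic potentials of the
waves, with energy estimates backward in time.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Zakharov system
\begin{equation}\label{eq:Z}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=nu,\\
&\partial_tn+\Delta\psi=0,\\
&\partial_t\psi+n+|u|^2=0,
\end{aligned}
\right.
\end{equation}
where $u:\R\times\R^3\to\mathbb C$ and $n,\psi:\R\times\R^3\to\R$. Eliminating
$\psi$ gives the usual wave equation $\partial_t^2n-\Delta n=\Delta|u|^2$. The
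energy space is
\[
X:=H^1(\R^3,\mathbb C)\times L^2(\R^3,\R)\times\dot H^1(\R^3,\R).
\]

The system was introduced in \cite{Za72} to describe Langmuir waves in a plasma,
see also \cite{SuSu99}. The unknown $u$ is the envelope of the electric field,
$n$ is the fluctuation of the ion density, and $\psi$ is the ion velocity
potential. The speed of sound is equal to $1$.

The Cauchy problem is well understood \cite{BeHe11,BoCo96,GiTsVe97}. Among the
works on large time behavior in three dimensions, we mention the construction of
wave operators in \cite{GiVe06} and the description of the radial dynamics near
the standing ground state in \cite{GuNa26}. Solutions behaving like a sum of
solitary waves are known for many dispersive equations, see e.g.\
\cite{CoLe11,CoMaMe11,IaLe14,Ma05,MaMe06,Me90}. For the Zakharov system, they
were constructed in dimension one by Rialland \cite{Ri24}; see \cite{AlEs24} for
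the Klein--Gordon--Zakharov system. In dimension one the solitary waves are
explicit, stable and exponentially localized. In dimension two, single travelling
waves were obtained in \cite{Ri26}. We know of no construction of multi-solitary
waves for \eqref{eq:Z} in a dimension larger than one. The purpose of this work
is to give one in the physical dimension.

We first describe the solitary waves. For $c\in\R^3$ with $|c|<1$, define the
Fourier multipliers
\[
D_c:=|\xi|^2-(c\cdot\xi)^2,\qquad K_c:=|\xi|^2/D_c .
\]
A \emph{ground state of velocity $c$} is a positive minimizer $Q$ of
$\norm f_{H^1}^4/\int|f|^2K_c|f|^2$ over $H^1\setminus\{0\}$, normalized so that
$-\Delta Q+Q=QK_cQ^2$. Ground states exist for every $|c|<1$
(Lemma~\ref{lem:ground}). Given a \emph{frequency} $\lambda>0$, set
\begin{equation}\label{eq:profiles}
\varphi(y):=\sqrt\lambda\,Q(\sqrt\lambda\,y),\qquad
N:=-K_c\varphi^2,\qquad P:=c\cdot\nabla D_c^{-1}\varphi^2 .
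\end{equation}
For $x_0\in\R^3$ and $\gamma\in\R$, a solution of \eqref{eq:Z} is given by
\begin{equation}\label{eq:wave}
\begin{gathered}
R(t,x):=\big(e^{i\theta}\varphi(y),N(y),P(y)\big),\\
y:=x-ct-x_0,\qquad
\theta:=\tfrac12c\cdot x+\big(\lambda-\tfrac14|c|^2\big)t+\gamma .
\end{gathered}
\end{equation}
Our main result reads as follows.

\begin{thm}\label{thm}
To each ground state $Q$ of velocity $c$, $|c|<1$, corresponds a set
$\Lambda(Q)\subset(0,\infty)$ with at most one element, empty if $c=0$, for which
the following holds.

Let $J\geq2$. For $j=1,\dots,J$, let $c_j\in\R^3$ be pairwise distinct with
$|c_j|<1$, let $Q_j$ be a ground state of velocity $c_j$, and let
$\lambda_j\in(0,\infty)\setminus\Lambda(Q_j)$, $x_j\in\R^3$, $\gamma_j\in\R$.
Denote by $R_j$ the corresponding solitary wave \eqref{eq:wave}. Then there exist
$T_0,C>0$ and a solution $U=(u,n,\psi)\in\mathcal C([T_0,\infty),X)$ of
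\eqref{eq:Z} such that
\begin{equation}\label{eq:thm}
\norm[\Big]{U(t)-\sum_{j=1}^JR_j(t)}_X\leq\frac C{t^2}
\qquad\text{for all }t\geq T_0 .
\end{equation}
\end{thm}

The rate cannot be improved in general. The fundamental solution of $D_c$ is
\begin{equation}\label{eq:Phi}
\Phi_c:=\frac1{4\pi r_c},\qquad
r_c(y):=\sqrt{(1-|c|^2)|y|^2+(c\cdot y)^2}.
\end{equation}

\begin{thm}\label{thm:sharp}
In the setting of Theorem~\ref{thm}, assume that
\[
\kappa_j:=\sum_{k\neq j}\norm{\varphi_k}_{L^2}^2\,
(\Delta\Phi_{c_k})(c_j-c_k)\neq0
\]
for some $j$. Then no solution $U\in\mathcal C([T_0,\infty),X)$ of \eqref{eq:Z}
satisfies $\norm{U(t)-\sum_kR_k(t)}_X=o(t^{-2})$. The assumption holds whenever
the velocities lie on a line through the origin.
\end{thm}

Three difficulties are absent in dimension one. First, the density $N$ of a
moving wave decays only like $|y|^{-3}$, so the interactions are of polynomial
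size. Second, the waves may be unstable. Third, there is no Galilean invariance
and the profile equation is nonlocal and anisotropic, so the classical
description of the kernel of the linearized operator does not apply.

We follow the backward scheme of \cite{Ma05,MaMe06,Me90}, used for coupled
equations in \cite{IaLe14}. One solves the system from a sequence of final times,
proves estimates which do not depend on the final time, and passes to the limit.
The energy estimate loses a factor $C/t$, which is harmless if the error decays
like $t^{-M}$ with $M$ large. We therefore start from an approximate solution of
very high order, as in \cite{KrMaRa09} for the Hartree equation and in
\cite{Ka24} for the critical wave equation. Unstable directions are treated by
the topological argument of \cite{CoMaMe11}.

Two observations make this program work for \eqref{eq:Z}. If the acoustic field
is expressed through advanced potentials, the approximation problem only involves
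Schwartz functions depending slowly on time, and no expansion near the sound cone
is needed. Moreover, the kernel of the linearized operator does not have to be
identified. Minimality of the ground state forces the cubic part of the action to
vanish on it, and a scaling argument shows that the slow dynamics along it is
nondegenerate except for at most one frequency. We do not treat this exceptional
frequency, nor the two-dimensional problem, and we do not discuss uniqueness.

Section~\ref{sec:waves} contains the analysis of a single wave. In
Section~\ref{sec:construction} we deduce Theorem~\ref{thm} from three
propositions, which are proved in Sections~\ref{sec:approx}, \ref{sec:uniform}
and \ref{sec:compact}. Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:sharp}.

\subsection*{Notations}
All spaces are regarded as real vector spaces, and
$\dual fg:=\Re\int f\bar g$. The norm of $X$ is written $\norm\cdot$. We denote
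by $\cS$ the Schwartz space and set $\jap y:=(1+|y|^2)^{1/2}$. We write
$O(t^{-\infty})$ for a quantity which is $O(t^{-m})$ for every $m$. For $a\geq0$,
$S^a$ is the space of smooth maps $h:[1,\infty)\to\cS$ such that
$t^{a+k}\partial_t^kh$ is bounded in $\cS$ for every $k$. The space $\cO^a$
consists of the smooth functions $V(t,y)$ such that, for all $k$ and $\alpha$,
one has $|\partial_t^k\partial_y^\alpha V|\lesssim t^{-a-k}\jap y^m$ for some
$m$. Thus $\cO^aS^b\subset S^{a+b}$.

\section{Solitary waves}\label{sec:waves}

In this section $c$ and $\lambda$ are fixed, and we write $D,K$ for $D_c,K_c$. We
shall use two further multipliers,
\[
K_1:=-\frac{2i(c\cdot\xi)|\xi|^2}{D^2},\qquad
K_2:=\frac{|\xi|^2\big(|\xi|^2+3(c\cdot\xi)^2\big)}{D^3}.
\]
Both preserve real functions. The first is antisymmetric, and the second is
symmetric and nonnegative. Recall that a multiplier which is smooth away from $0$
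and homogeneous of degree $d>-3$ maps $\sigma\in\cS$ to a smooth function of size
$O(\jap y^{-3-d})$. One more power of decay is gained for each derivative, and
also if $\int\sigma=0$.

Let $L_-:=-\Delta+\lambda+N$ and $L_+p:=L_-p-2\varphi K(\varphi p)$. For
$f=p+iq$, set
\[
\cL_0f:=L_+p+iL_-q,\qquad
\cL_1f:=-if+2\varphi K_1(\varphi p),\qquad
\cL_2f:=2\varphi K_2(\varphi p).
\]
Let $Z:=\ker\cL_0$ and let $\Pi$ be the $L^2$-orthogonal projection on $Z$. The
inverses $\cL_0^{-1}$ and $L_\pm^{-1}$ are taken on the orthogonal complement of
the kernel and extended by $0$ on the kernel. Finally, $\mathcal T$ denotes the
second differential at $\varphi$ of the map $f\mapsto-fK|f|^2$.

\begin{lem}[Ground States]\label{lem:ground}
Ground states exist for every $|c|<1$ and belong to $\cS$. Moreover:
\begin{enumerate}
\item $Z=\ker L_+\oplus i\R\varphi$ is a finite dimensional subspace of $\cS$,
and $\cL_0^{-1}$ is continuous on $\cS$;
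\item $L_-\geq0$, and $L_+$ has at most one negative eigenvalue;
\item $\varphi\perp Z$ and
$\dual{L_+^{-1}\varphi}\varphi=\norm\varphi_{L^2}^2/(4\lambda)$;
\item $\Pi\mathcal T(z,z')=0$ for all $z,z'\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_2(f):=\norm{\nabla f}_{L^2}^2+\lambda\norm f_{L^2}^2$ and
$I_4(f):=\dual{K|f|^2}{|f|^2}$. Existence is obtained as for the
Davey--Stewartson equation \cite{Ci92}. Take a minimizing sequence $f_m$ for
$I_2$ under the constraint $I_4=1$. Since $1\leq K\leq(1-|c|^2)^{-1}$, the
$L^4$-norms are bounded below. After translations and extraction,
$f_m\rightharpoonup f\neq0$ in $H^1$. With $r_m=f_m-f$, we have $fr_m\to0$ and
$|r_m|^2\rightharpoonup0$ in $L^2$. Hence $I_l(f_m)=I_l(f)+I_l(r_m)+o(1)$ for
$l=2,4$. This gives $I_4(f)^{1/2}+(1-I_4(f))^{1/2}\leq1$, so $I_4(f)=1$ and $f$
is a minimizer. So is $|f|$, and a multiple $\varphi$ of $|f|$ solves
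$L_-\varphi=0$. As $K$ is bounded on $L^3$ and on every $H^s$, we get
$\varphi,N\in H^\infty$, and $\varphi>0$ by the maximum principle.

The potential $N$ and its derivatives tend to $0$ at infinity. Standard weighted
estimates then show that
\begin{equation}\label{eq:schwartz}
f\in H^1,\quad\mu\in\R,\quad(L_--i\mu)f\in\cS\quad\Longrightarrow\quad f\in\cS .
\end{equation}
In particular $\varphi\in\cS$. The operators $L_\pm$ are relatively compact
perturbations of $-\Delta+\lambda$, and $L_-\geq0$ with kernel $\R\varphi$ because
$\varphi>0$. If $L_+p\in\cS$, then $p\in H^\infty$, so
$\varphi K(\varphi p)\in\cS$ and $p\in\cS$. With the closed graph theorem, this
proves (1). Differentiating the scaling in \eqref{eq:profiles} gives
$L_+(\varphi+y\cdot\nabla\varphi)=-2\lambda\varphi$, whence (3).

Let $I:=I_2-\frac12I_4$, so that $I'(\varphi)=0$ and $I''(\varphi)=2\cL_0$. By
minimality,
\[
I(f)+\frac{(I'(f)f)^2}{8I_4(f)}=\frac{I_2(f)^2}{2I_4(f)}\geq I(\varphi).
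\]
Take $f=\varphi+sh$ with $h\perp\cL_0\varphi$. Then $I'(f)f=O(s^2)$, so that
$I(\varphi+sh)\geq I(\varphi)-Cs^4$. It follows that $\dual{\cL_0h}h\geq0$, which
proves (2). If $h\in Z$, it follows that $I'''(\varphi)(h,h,h)=0$, and (4) is
obtained by polarization.
\end{proof}

The slow dynamics along $Z$ is governed by the operators
\[
G:=\Pi\cL_1|_Z,\qquad B:=\Pi\big(\cL_2-\cL_1\cL_0^{-1}\cL_1\big)|_Z ,
\]
which are respectively antisymmetric and symmetric. Let $Z_0:=\ker G$. We define
$\Lambda(Q)$ as the set of $\lambda>0$ for which the bilinear form
$\dual{Bz}{z'}$ is degenerate on $Z_0$.

\begin{lem}[Exceptional Frequency]\label{lem:exceptional}
The set $\Lambda(Q)$ has at most one element, and it is empty if $c=0$.
\end{lem}

\begin{proof}
In this proof, $\cL_0$, $L_\pm$ and $Z$ refer to $\lambda=1$, and
$\cK_lf:=2QK_l(Q\Re f)$. Let $\mu=\sqrt\lambda$. After the dilation
$y\mapsto\mu y$, the three operators associated with $\lambda$ become
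$\mu^2\cL_0$, $-i+\mu\cK_1$ and $\cK_2$. Write $z\in Z$ as $z=p+i\mu sQ$ with
$p\in\ker L_+$ and $s\in\R$. Then
\[
(-i+\mu\cK_1)z=\mu(sQ+\cK_1p)-ip .
\]
By Lemma~\ref{lem:ground}(3), $z\in Z_0$ if and only if $\cK_1p\perp\ker L_+$.
This condition on $(p,s)$ does not depend on $\mu$. On the space that it defines,
$\dual{Bz}z$ is a positive multiple of $\mu^{-2}B_1+B_2$, where
\[
B_1:=\dual{L_-^{-1}p}p,\qquad
B_2:=\dual{\cK_2p}p+\dual{L_+^{-1}(sQ+\cK_1p)}{sQ+\cK_1p}.
\]
We have $B_1>0$ if $p\neq0$, and $B_2>0$ if $p=0$ and $s\neq0$. Hence $B_1>0$ and
$B_2<0$ on any nonzero vector in the kernel of $\mu^{-2}B_1+B_2$. If $c=0$, then
$B_2\geq0$ and there is no such vector. In general, two such vectors
corresponding to different values of $\mu$ are orthogonal for both $B_1$ and
$B_2$. They would span a plane on which $B_2$ is negative definite, which is
excluded by Lemma~\ref{lem:ground}(2).
\end{proof}

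From now on $\lambda\notin\Lambda(Q)$. In the variables $(t,y)$, and after
removing the phase $e^{i\theta}$, the linearization of \eqref{eq:Z} at $R$ is
$\partial_tv=Av$, where for $v=(f,\eta,\zeta)$
\[
Av:=\big(-i(L_-f+\varphi\eta),\ c\cdot\nabla\eta-\Delta\zeta,\
c\cdot\nabla\zeta-\eta-2\varphi\Re f\big).
\]
Let $H$ be the symmetric bilinear form on $X$ such that
\[
H(v,v)=\dual{L_-f}f+2\dual{\varphi\eta}f
+\tfrac12\norm\eta_{L^2}^2+\tfrac12\norm{\nabla\zeta}_{L^2}^2
-\dual\eta{c\cdot\nabla\zeta},
\]
and let
\[
\Omega(v,v'):=\dual{if}{f'}+\tfrac12\dual\eta{\zeta'}-\tfrac12\dual\zeta{\eta'}.
\]
The antisymmetric form $\Omega$ is defined when one argument is in $X$ and the
other in $X':=H^{-1}\times\dot H^{-1}\times L^2$. The operator $A$ maps $X$ to
$X'$, and
\begin{equation}\label{eq:HOmega}
H(v,v')=\Omega(Av,v')=-\Omega(v,Av')\qquad\text{for }v,v'\in X .
\end{equation}

For $z\in Z$ put $\sigma_z:=2\varphi\Re z$, so that $\int\sigma_z=0$. Define
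\[
W_0z:=\big(z,\,-K\sigma_z,\ c\cdot\nabla D^{-1}\sigma_z\big).
\]
For $z\in Z_0$ put $g:=-\cL_0^{-1}\cL_1z$ and $\sigma_g:=2\varphi\Re g$, and define
\[
W_1z:=\Big(g,\,-K\sigma_g+K_1\sigma_z,\
c\cdot\nabla D^{-1}\sigma_g+\big(2(c\cdot\nabla)^2D^{-2}-D^{-1}\big)\sigma_z\Big).
\]
Computing with the symbols, one finds that the kernel of $A$ in $X$ is
$E_0:=W_0Z$, that $AW_1z=W_0z$, and that for $z'\in Z$
\begin{equation}\label{eq:pairings}
\begin{aligned}
\Omega(W_0z,W_0z')&=-\dual{Gz}{z'}&&(z\in Z),\\
\Omega(W_1z,W_0z')&=-\dual{\cL_1g+\cL_2z}{z'}=-\dual{Bz}{z'}&&(z\in Z_0).
\end{aligned}
\end{equation}
Let $E_1:=E_0+W_1Z_0$. The elements $w=(f_w,\eta_w,\zeta_w)$ of $E_1$ satisfy
\begin{equation}\label{eq:decay}
f_w\in\cS,\qquad|\eta_w|+|\nabla\zeta_w|\lesssim\jap y^{-3},\qquad
|\zeta_w|\lesssim\jap y^{-2},
\end{equation}
with one more power of decay when $w\in E_0$. In particular
$E_1\subset X\cap X'$.

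\begin{lem}[Coercivity for One Wave]\label{lem:spectral}
There is a space $E_h$, equal either to $\{0\}$ or to the span of two vectors
$e^\pm\in\cS^3$ with $Ae^\pm=\pm\nu e^\pm$ and $\nu>0$, such that the following
holds. The spaces $E_1$ and $E_h$ are $\Omega$-orthogonal, $\Omega$ is
nondegenerate on each of them, and $H$ is coercive on
\[
X_c:=\{v\in X:\ \Omega(v,w)=0\text{ for all }w\in E:=E_1\oplus E_h\}.
\]
\end{lem}

\begin{proof}
Suppose that $W_0z+W_1z'$ is $\Omega$-orthogonal to $E_1$. We use
\eqref{eq:pairings} and $\lambda\notin\Lambda(Q)$. Testing with $W_0Z_0$ gives
$z'=0$. Testing with $W_0Z$ gives $z\in Z_0$, and testing with $W_1Z_0$ gives
$z=0$. Thus $\Omega$ is nondegenerate on $E_1$ and $X=E_1\oplus Y$, where $Y$ is
the $\Omega$-orthogonal of $E_1$. By \eqref{eq:HOmega}, this sum is
$H$-orthogonal and the kernel of $H$ is $E_0$. Hence $H$ is nondegenerate on $Y$.

Since $|c|<1$, the form $H$ is the sum of a coercive form and a compact one.
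Minimizing in $(\eta,\zeta)$ gives $H(v,v)\geq\dual{\cL_0f}f$, so $H$ has at most
one negative direction. If $H\geq0$ on $Y$, it is coercive there and we take
$E_h=\{0\}$.

Otherwise we use Pontryagin's theorem on nonpositive eigenvectors, through its
fixed point proof \cite{Fa63}; see \cite{LiZe22} for the general theory. Consider
$A$ on the domain $\{v\in X:Av\in X\}$. On this domain
$H(Av,v)=\Omega(Av,Av)=0$. Let $\mu\in\R\setminus\{0\}$. In the equation
$(\mu-A)v=v_0\in X$, the last two components are solved for $(\eta,\zeta)$ by
inverting the symbol $|\xi|^2+(\mu-ic\cdot\xi)^2$, whose real part is $D+\mu^2$.
What remains is an equation for $f\in H^1$ of the form identity plus compact. So
$\mu-A$ is injective if and only if it is surjective. If $Av=\mu v$, then
$\norm\eta_{L^2}\lesssim\norm f_{L^2}$ uniformly in $\mu$, and
$\mu\norm f_{L^2}^2=\dual{-i\varphi\eta}f$. Therefore $\mu-A$ is invertible for
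large $\mu$, which we now fix.

If $(\mu-A)v\in Y$, then $\Omega(v,(\mu+A)w)=0$ for all $w\in E_1$, and so
$v\in Y$. Thus $\mathcal C:=(\mu+A)(\mu-A)^{-1}$ maps $Y$ to itself. It preserves
$H$, and hence it is injective on $Y$. Write $Y=\R e\oplus Y_+$, an
$H$-orthogonal sum with $H(e,e)=-1$ and $H$ coercive on $Y_+$. The lines on which
$H\leq0$ are the lines $\R(e+w)$, with $w$ in the closed unit ball of $(Y_+,H)$.
So $\mathcal C$ induces a weakly continuous map of this ball into itself, and the
Schauder--Tychonoff theorem provides a fixed point. We obtain an eigenvector
$w_1\in Y$ of $\mathcal C$, and hence of $A$, with a real eigenvalue $\mu_1$.
Since $Y\cap E_0=\{0\}$, we have $\mu_1\neq0$.

The nonzero functional $H(\cdot,w_1)$ vanishes on the range of $\mu_1+A$.
Therefore $-\mu_1$ is an eigenvalue too. We call the two eigenvectors $e^\pm$. By
the argument above, they belong to $Y$. The inverse of the symbol
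$|\xi|^2+(\mu_1\pm ic\cdot\xi)^2$ is smooth, so a bootstrap and
\eqref{eq:schwartz} show that they are in $\cS^3$. We have $H(e^\pm,e^\pm)=0$. A
nondegenerate form with one negative direction has no isotropic plane, so
$\nu\Omega(e^+,e^-)=H(e^+,e^-)\neq0$. The negative direction is thus contained in
$E_h$. The $H$-orthogonal of $E_h$ in $Y$ is $X_c$, on which $H$ is positive and
hence coercive.
\end{proof}

\section{Construction of the solution}\label{sec:construction}

We now fix waves $R_j$ as in Theorem~\ref{thm}. The objects of
Section~\ref{sec:waves} attached to $R_j$ carry the index $j$, as do the
variables $y_j,\theta_j$ of \eqref{eq:wave}.

We recall the Cauchy theory. In the unknowns $(u,n+i|\nabla|\psi)$, the system
\eqref{eq:Z} is locally well-posed in $H^s\times H^l$ for $l>-\frac12$,
$l\leq s\leq l+1$ and $2s-l>\frac12$ \cite{BeHe11}. The case $(s,l)=(1,0)$
corresponds to $X$ and goes back to \cite{BoCo96,GiTsVe97}. We use it together
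with $(s,l)=(\frac34,-\frac14)$. The two flows agree on $X$, and they are
continuous with respect to the data on compact subintervals of the maximal
interval. A solution which remains bounded in $X$ can be continued. Higher
regularity of the data persists, so the identities below can be checked on smooth
solutions and extended by density.

The first step is to correct the sum of the waves.

\begin{prop}[Approximate Solution]\label{prop:approx}
There exists $\tilde U=(\tilde u,\tilde n,\tilde\psi)$, defined for $t\geq1$,
such that $\norm{\tilde U-\sum_jR_j}\lesssim t^{-2}$ and
\begin{equation}\label{eq:approx}
i\partial_t\tilde u+\Delta\tilde u=\tilde n\tilde u+\cE_1,\qquad
\partial_t\tilde n+\Delta\tilde\psi=0,\qquad
\partial_t\tilde\psi+\tilde n+|\tilde u|^2=\cE_2,
\end{equation}
with $\norm{\cE_1}_{H^1}+\norm{\cE_2}_{H^1}=O(t^{-\infty})$. Moreover,
\begin{equation}\label{eq:structure}
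\tilde u=\sum_je^{i\theta_j}(\varphi_j+h_j)(t,y_j),\qquad
\tilde n=\sum_j(N_j+m_j)(t,y_j),
\end{equation}
where $h_j\in S^2$ and
$|\partial_t^k\partial_y^\alpha m_j|\lesssim t^{-2-k}\jap y^{-3-|\alpha|}$.
\end{prop}

Next, we find exact solutions which stay close to $\tilde U$ on arbitrarily long
intervals.

\begin{prop}[Uniform Estimates]\label{prop:uniform}
There exist $M\geq4$, $T_0\geq1$ and $C>0$ such that, for every $T>T_0$, some
solution $U_T\in\mathcal C([T_0,T],X)$ of \eqref{eq:Z} satisfies
\begin{equation}\label{eq:uniform}
\norm{U_T(t)-\tilde U(t)}\leq Ct^{1-M}\qquad\text{for }t\in[T_0,T].
\end{equation}
\end{prop}

The last ingredient allows us to let $T$ go to infinity.

\begin{prop}[Compactness]\label{prop:compact}
Along a sequence $T\to\infty$, the data $U_T(T_0)$ converge to some $U^0\in X$,
weakly in $X$ and strongly in the topology corresponding to
$(s,l)=(\frac34,-\frac14)$.
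\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
The properties of $\Lambda(Q)$ are given by Lemma~\ref{lem:exceptional}. Let $U$
be the maximal solution in $X$ with $U(T_0)=U^0$. For $t\geq T_0$ in its interval
of existence, continuity of the flow at the lower regularity gives
$U_T(t)\to U(t)$ along the sequence. By \eqref{eq:uniform}, the convergence also
holds weakly in $X$, and $\norm{U(t)-\tilde U(t)}\leq Ct^{1-M}$. Hence $U$ is
bounded in $X$ and exists on $[T_0,\infty)$. Estimate \eqref{eq:thm} follows from
Proposition~\ref{prop:approx}.
\end{proof}

\section{The approximate solution}\label{sec:approx}

We prove Proposition~\ref{prop:approx}, starting with the acoustic field of one
source of velocity $c$. With $r_c$ and $\Phi_c$ as in \eqref{eq:Phi}, let
\[
\tau(y):=\frac{r_c(y)-c\cdot y}{1-|c|^2}.
\]
This is the nonnegative root of $|y-c\tau|=\tau$. It is homogeneous of degree one
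and comparable to $|y|$. In the moving frame, the advanced solution of the wave
equation is the Li\'enard--Wiechert potential
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma\sigma(t,y):=\int\sigma\big(t+\tau(y-y'),y'\big)\Phi_c(y-y')\,dy',\\
\big((\partial_t-c\cdot\nabla)^2-\Delta\big)\Gamma\sigma=\sigma .
\end{gathered}
\end{equation}
If $\sigma$ does not depend on time, then $\Gamma\sigma=D^{-1}\sigma$.

\begin{lem}[Advanced Potentials]\label{lem:potential}
Let $\sigma\in S^a$ with $a\geq0$. Then
\begin{gather}
|\partial_t^k\partial_y^\alpha\Gamma\sigma|
\lesssim t^{-a-k}\jap y^{-1-|\alpha|},\label{eq:far}\\
\Delta\Gamma\sigma+K\sigma-K_1\partial_t\sigma-K_2\partial_t^2\sigma
\in\cO^{a+3}.\label{eq:near}
\end{gather}
\end{lem}

\begin{proof}
The operator $\Gamma$ commutes with derivatives, so we may take $k=0$ in
\eqref{eq:far}. Let $\omega$ be a smooth cut-off equal to $1$ near the origin.
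The part of $\Gamma$ with kernel $\omega\Phi_c$ maps $S^a$ to $S^a$. For the other
part, note that a time derivative of $\sigma$ gains a factor
$(t+\tau(Y))^{-1}\lesssim|Y|^{-1}$. Hence, for every $m$,
\[
\Big|\partial_Y^\alpha\big[(1-\omega(Y))\Phi_c(Y)\sigma(t+\tau(Y),y')\big]\Big|
\lesssim t^{-a}\jap Y^{-1-|\alpha|}\jap{y'}^{-m},
\]
and \eqref{eq:far} follows.

Let $\Phi^{(l)}:=\tau^l\Phi_c/l!$. Since $\tau\geq0$, Taylor's formula in time
gives
\[
\Delta\Gamma\sigma-\sum_{l=0}^2\Phi^{(l)}*\Delta\partial_t^l\sigma\in\cO^{a+3}.
\]
Applying \eqref{eq:Gamma} to $t^2\sigma_0(y)$ with $\sigma_0\in\cS$, we get
\[
D\Phi^{(0)}=\delta,\qquad D\Phi^{(1)}=2c\cdot\nabla\Phi^{(0)},\qquad
D\Phi^{(2)}=2c\cdot\nabla\Phi^{(1)}-\Phi^{(0)} .
\]
The symbol of the convolution with $\Delta\Phi^{(l)}$ is homogeneous of degree
$-l>-3$, so it is determined by its values for $\xi\neq0$. These relations show
that it equals $-K$, $K_1$, $K_2$ for $l=0,1,2$.
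\end{proof}

For $k\neq j$, the density created by the $k$-th source is seen by the $j$-th
wave as
\[
V_{jk}\sigma(t,y):=(\Delta\Gamma_k\sigma)\big(t,y+(c_j-c_k)t+x_j-x_k\big).
\]
Since $\jap{y+(c_j-c_k)t+x_j-x_k}^{-1}\lesssim\jap y/t$, estimate \eqref{eq:far}
gives, for $\sigma\in S^a$,
\begin{equation}\label{eq:V}
V_{jk}\sigma\in\cO^{a+3},\qquad
V_{jk}\sigma(t,y)-V_{jk}\sigma(t,0)\in\cO^{a+4}.
\end{equation}
For $h=(h_1,\dots,h_J)$ and $f_j:=\varphi_j+h_j$, define the residuals
\[
\cR_j(h):=-i\partial_tf_j-\Delta f_j+\lambda_jf_j
+\Big(\Delta\Gamma_j|f_j|^2+\sum_{k\neq j}V_{jk}|f_k|^2\Big)f_j .
\]
The iteration takes place in the following classes of corrections and of errors:
\[
\mathsf C_j^a:=\{h\in S^a:(1-\Pi_j)h\in S^{a+1}\},\qquad
\mathsf E_j^a:=\{r\in S^{a+1}:\Pi_jr\in S^{a+2}\}.
\]
We write $\cL^j:=\cL_0+\cL_1\partial_t+\cL_2\partial_t^2$, with the operators of
the $j$-th wave.

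\begin{lem}[Iteration]\label{lem:iteration}
Let $a\geq2$.
\begin{enumerate}
\item If $h_k\in\mathsf C_k^2$ and $\delta_k\in\mathsf C_k^a$ for all $k$, then
$\cR_j(h+\delta)-\cR_j(h)-\cL^j\delta_j\in\mathsf E_j^{a+1}$.
\item For each $r\in\mathsf E_j^a$, there is $\delta\in\mathsf C_j^a$ such that
$\cL^j\delta-r\in\mathsf E_j^{a+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $j$. Note that $S^{a+3}\subset\mathsf E^{a+1}$.

(1) We expand $\cR(h+\delta)-\cR(h)$ modulo $S^{a+3}$. The terms containing some
$V_{jk}$ are in $S^{a+3}$ by \eqref{eq:V}. Among the other terms, those which are
linear in $\delta$ and do not contain $h$ give $\cL\delta$, by \eqref{eq:near}.
Those with three factors taken from $h,\delta$ are in $S^{a+4}$. Those with two
such factors are in $S^{a+2}$. In the latter we may replace $\Delta\Gamma$ by
$-K$, and $h,\delta$ by $\Pi h,\Pi\delta$, since each replacement gains one power
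of $t$. What is left is
$\mathcal T(\Pi h,\Pi\delta)+\frac12\mathcal T(\Pi\delta,\Pi\delta)$. It belongs to
$S^{a+2}$ and is orthogonal to $Z$ by Lemma~\ref{lem:ground}(4).

(2) We look for $\delta=z+g$, where $z\in S^a$ takes values in $Z$ and
$g:=\cL_0^{-1}(r-\cL_1\dot z)\in S^{a+1}$. Then
\[
\cL\delta-r=-\Pi r+G\dot z+\cL_1\dot g+\cL_2\ddot z+\cL_2\ddot g .
\]
The component orthogonal to $Z$ is in $S^{a+2}$. Modulo $S^{a+3}$, the component
in $Z$ is
\[
G\dot z+B\ddot z-\rho,\qquad\text{where }
\rho:=\Pi r-\Pi\cL_1\cL_0^{-1}\dot r\in S^{a+2}.
\]
Let $\Pi_0$ be the orthogonal projection of $Z$ on $Z_0$. The operator $\Pi_0B$
is invertible on $Z_0$ because $\lambda\notin\Lambda(Q)$, and $G$ is invertible
on the orthogonal $Z_1$ of $Z_0$ in $Z$. Integrating from $t=+\infty$, we find
$z_0\in S^a$ with values in $Z_0$, and then $z_1\in S^{a+1}$ with values in
$Z_1$, such that
\[
\Pi_0B\ddot z_0=\Pi_0\rho,\qquad G\dot z_1=\rho-B\ddot z_0 .
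\]
For $z=z_0+z_1$ we obtain $G\dot z+B\ddot z-\rho=B\ddot z_1\in S^{a+3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We have $\cR_j(0)=\varphi_j\sum_{k\neq j}V_{jk}\varphi_k^2$. This belongs to
$\mathsf E_j^2$, by \eqref{eq:V} and because $\varphi_j\perp Z_j$. Start from
$h^{(2)}=0$. By induction, Lemma~\ref{lem:iteration} provides
$h^{(a+1)}=h^{(a)}+\delta^{(a)}$ with $\delta_j^{(a)}\in\mathsf C_j^a$ and
$\cR_j(h^{(a+1)})\in\mathsf E_j^{a+1}$. By Borel summation, there is $h$ such that
$h_j-h_j^{(a)}\in\mathsf C_j^a$ for every $a\geq2$. Lemma~\ref{lem:iteration}(1)
then shows that $\cR_j(h)\in S^a$ for every $a$.

With $f_j=\varphi_j+h_j$, define the following functions of $(t,x)$:
\[
\tilde u:=\sum_je^{i\theta_j}f_j(t,y_j),\quad
\Psi:=\sum_j(\Gamma_j|f_j|^2)(t,y_j),\quad
\tilde n:=\Delta\Psi,\quad\tilde\psi:=-\partial_t\Psi .
\]
Then \eqref{eq:approx} holds with
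\[
\cE_1=-\sum_je^{i\theta_j}\cR_j(h)(t,y_j),\qquad
\cE_2=|\tilde u|^2-\sum_j|f_j(t,y_j)|^2 .
\]
Both are $O(t^{-\infty})$ in $H^1$. For $\cE_2$, this is because the velocities
are distinct and $f_j\in S^0$. The other bounds follow from \eqref{eq:far}
applied to $|f_j|^2-\varphi_j^2\in S^2$.
\end{proof}

\section{Uniform estimates}\label{sec:uniform}

We turn to Proposition~\ref{prop:uniform}. In this section $t$ is large, and the
implicit constants depend on $\tilde U$ but not on $M$, $T_0$ or $T$. Write a
solution of \eqref{eq:Z} as $U=\tilde U+v$ with $v=(\eps,\eta,\zeta)$. Then
\begin{equation}\label{eq:v}
\left\{
\begin{aligned}
&i\partial_t\eps+\Delta\eps=\tilde n\eps+\eta\tilde u+\eta\eps-\cE_1,\\
&\partial_t\eta+\Delta\zeta=0,\\
&\partial_t\zeta+\eta+2\Re(\bar\eps\tilde u)+|\eps|^2=-\cE_2 .
\end{aligned}
\right.
\end{equation}
Let $\Theta_jv$ be the triple $(e^{-i\theta_j}\eps,\eta,\zeta)$, regarded as a
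function of $y_j$. The maps $\Theta_j^{\pm1}$ are bounded on $X$ uniformly in
time. Let $\pi_j$ be the projection of $X$ on $E_{0,j}$ in the decomposition
$X=E_0\oplus W_1Z_0\oplus E_h\oplus X_c$ of the $j$-th wave, and set
\[
v^\flat:=v-\sum_j\Theta_j^{-1}\pi_j\Theta_jv .
\]
Let $\alpha$ and $\beta$ be the sums over $j$ of the norms of the linear form
$\Omega(\Theta_jv,\cdot)$ on $E_{0,j}$ and on $E_{1,j}$ respectively. Let
$\mathcal I$ be the set of indices $j$ such that $E_{h,j}\neq\{0\}$, and let
\[
a^\pm:=\big(\Omega(\Theta_jv,e_j^\pm)\big)_{j\in\mathcal I}\in\R^{\mathcal I}.
\]
Since $\norm{\pi_j\Theta_jv}\lesssim\beta$, we have
\begin{equation}\label{eq:v-bound}
\norm v\lesssim\norm{v^\flat}+\beta .
\end{equation}

Let $T$ be large and let $b\in\R^{\mathcal I}$ with $|b|\leq T^{-M-1/2}$. We have
$\Omega(e_j^-,e_j^+)\neq0$, and the pairings between different waves tend to
zero. So there is a unique $v(T)$ in the span of the $\Theta_j^{-1}e_j^-$ such
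that $a^+(T)=b$. It depends linearly on $b$ and satisfies
\begin{equation}\label{eq:final}
\norm{v(T)}\lesssim T^{-M-1/2}.
\end{equation}
We solve \eqref{eq:Z} backward from $\tilde U(T)+v(T)$, and consider the bounds
\begin{equation}\label{eq:bootstrap}
\norm{v^\flat(t)}\leq t^{-M},\qquad\beta(t)\leq t^{1-M},\qquad
|a^+(t)|\leq t^{-M-1/2}.
\end{equation}

\begin{lem}[Bootstrap]\label{lem:bootstrap}
There exist $M\geq4$ and $T_0$ with the following property. If
$T_0\leq t_0\leq T$ and \eqref{eq:bootstrap} holds on $[t_0,T]$, then on this
interval
\[
\norm{v^\flat(t)}\leq\tfrac12t^{-M},\qquad\beta(t)\leq\tfrac12t^{1-M},
\]
and $\frac d{dt}\big(t^{2M+1}|a^+|^2\big)<0$ whenever $|a^+(t)|=t^{-M-1/2}$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
By \eqref{eq:final}, the bounds \eqref{eq:bootstrap} hold at $t=T$ if $T_0$ is
large. Let $t_*(b)$ be the infimum of the $t_0\geq T_0$ such that the solution
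exists and satisfies \eqref{eq:bootstrap} on $[t_0,T]$. By \eqref{eq:v-bound}, the
solution extends to a neighborhood of $t_*(b)$, and it suffices to find $b$ with
$t_*(b)=T_0$.

Suppose that there is none. By Lemma~\ref{lem:bootstrap}, we must have
$|a^+(t_*)|=t_*^{-M-1/2}$ for every $b$, which is already absurd if $\mathcal I$
is empty. The last assertion of the lemma shows that $t_*$ is continuous, and that
$t_*(b)=T$ when $|b|=T^{-M-1/2}$. Thus $b\mapsto(t_*/T)^{M+1/2}a^+(t_*)$ is a
retraction of a closed ball on its boundary. This contradicts Brouwer's theorem.
\end{proof}

The proof of Lemma~\ref{lem:bootstrap} uses a localized action, as in
\cite{MaMe06,MaMe16}. Fix $\delta>0$ such that the balls $B(c_j,2\delta)$ are
disjoint. Take smooth functions $0\leq\chi_j\leq1$ supported in these balls and
equal to $1$ on $B(c_j,\delta)$. Set
\[
\chi(t,x):=\sum_j\chi_j(x/t)c_j,\qquad
\vartheta(t,x):=\tfrac14|\chi|^2+1+\sum_j\chi_j(x/t)(\lambda_j-1).
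\]
Define $\cH:=\cH_0+\cH_1$ and $F$ by
\begin{align*}
\cH_0(v)&:=\int|\nabla\eps|^2-\chi\cdot\Im(\bar\eps\nabla\eps)+\vartheta|\eps|^2
+\tfrac12\eta^2+\tfrac12|\nabla\zeta|^2-\eta\,\chi\cdot\nabla\zeta,\\
\cH_1(v)&:=\int\tilde n|\eps|^2+2\eta\Re(\bar\eps\tilde u),\qquad\qquad
F:=\cH(v)+\int\eta|\eps|^2 .
\end{align*}
We have $|\chi|\leq\max_j|c_j|<1$ and
$\vartheta-\frac14|\chi|^2\geq\min(1,\lambda_1,\dots,\lambda_J)$. So the integrand
of $\cH_0$ is a uniformly positive definite quadratic form in
$(\eps,\nabla\eps,\eta,\nabla\zeta)$. If $\chi,\vartheta,\tilde n,\tilde u$ are
replaced by $c_j$, $\lambda_j+\frac14|c_j|^2$, $N_j$, $e^{i\theta_j}\varphi_j$,
then $\cH(v)$ becomes $H_j(\Theta_jv,\Theta_jv)$.

We need three estimates. Let $\epsilon(t):=\norm{\cE_1}_{H^1}+\norm{\cE_2}_{H^1}$,
and assume $\norm v\leq1$.

\begin{lem}[Coercivity]\label{lem:coercivity}
We have
\[
\norm{v^\flat}^2\leq C\cH(v)
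+C'\big(\alpha^2+|a^+|^2+|a^-|^2+t^{-2}\norm v^2\big).
\]
\end{lem}

\begin{lem}[Finite Dimensional Dynamics]\label{lem:ode}
For each $j$ and each fixed $w\in E_j$,
\[
\Big|\frac d{dt}\Omega(\Theta_jv,w)+\Omega(\Theta_jv,A_jw)\Big|
\lesssim t^{-2}\norm v+\norm v^2+\epsilon(t).
\]
\end{lem}

\begin{lem}[Variation of the Action]\label{lem:energy}
We have
\[
\Big|\frac{dF}{dt}\Big|\lesssim
t^{-1}\norm{v^\flat}^2+t^{-3}\norm v^2+\norm v^3+\epsilon(t)\norm v .
\]
\end{lem}

We first explain how they close the bootstrap.

\begin{proof}[Proof of Lemma~\ref{lem:bootstrap}]
Let $M\geq4$, and take $T_0$ so large that $\epsilon(t)\leq t^{-M-2}$ for
$t\geq T_0$. Put $\varsigma:=M^{-1}+T_0^{-1/2}$. By \eqref{eq:bootstrap} and
\eqref{eq:v-bound}, $\norm v\lesssim t^{1-M}$. The right-hand sides in
Lemmas~\ref{lem:ode} and \ref{lem:energy} are therefore $O(t^{-M-1})$ and
$O(t^{-2M-1})$.

We integrate from $T$, using \eqref{eq:final}. Since $A_jE_{0,j}=0$ and
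$A_jE_{1,j}\subset E_{0,j}$, we obtain successively
\[
\alpha\lesssim\varsigma t^{-M},\qquad\beta\lesssim\varsigma t^{1-M},\qquad
\norm v\lesssim\varsigma t^{1-M}.
\]
The equation $\dot a_j^-=\nu_ja_j^-+O(t^{-M-1})$ gives
$|a^-|\lesssim t^{-M-1/2}$. Moreover $|F|\lesssim\varsigma t^{-2M}$, and
$|F-\cH(v)|\lesssim\norm v^3\lesssim t^{-2M-1}$. Lemma~\ref{lem:coercivity} now
yields $\norm{v^\flat}^2\lesssim\varsigma t^{-2M}$. The constants do not depend on
$M$, so the first two conclusions hold if we choose $M$, and then $T_0$, large
enough.

Finally, $\dot a_j^+=-\nu_ja_j^++O(t^{-M-1})$. When $|a^+|=t^{-M-1/2}$, this gives
\[
\frac d{dt}\big(t^{2M+1}|a^+|^2\big)
\leq-2\min_{j\in\mathcal I}\nu_j+\frac{2M+1}t+\frac C{\sqrt t},
\]
which is negative after increasing $T_0$.
\end{proof}

The following consequence of \eqref{eq:decay} and \eqref{eq:structure} measures
the interactions. For fixed $w\in E_j$, in the variable $y_j$,
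\begin{equation}\label{eq:interaction}
\norm{(\tilde n-N_j)f_w}_{L^2}
+\norm[\big]{(e^{-i\theta_j}\tilde u-\varphi_j)(|f_w|+|\eta_w|)}_{L^2}
\lesssim t^{-2}.
\end{equation}
If $w\in E_{0,j}$, the improved decay in \eqref{eq:decay} also gives
\begin{equation}\label{eq:tail}
\int_{|y|\geq\delta t/2}|f_w|^2+|\nabla f_w|^2+\eta_w^2+|\nabla\zeta_w|^2
\lesssim t^{-5}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:coercivity}]
Let $\ell(v)$ be the sum over $j$ of the norms of $\Omega(\Theta_jv,\cdot)$ on
$E_j$. We claim that there is $m>0$ such that
\begin{equation}\label{eq:claim}
\cH(v)+m\,\ell(v)^2\geq m^{-1}\norm v^2\qquad
\text{for all }t\geq m\text{ and }v\in X .
\end{equation}
If not, there are $t_m\to\infty$ and $v_m$ with $\norm{v_m}=1$, $\ell(v_m)\to0$
and $\limsup\cH(v_m)\leq0$. After extraction, $\Theta_jv_m$ converges weakly to
some $v_j^\infty\in X_{c,j}$. By \eqref{eq:structure} and local compactness,
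\[
\cH_1(v_m)\longrightarrow\sum_j\Big(\dual{N_jf_j^\infty}{f_j^\infty}
+2\dual{\varphi_j\eta_j^\infty}{f_j^\infty}\Big).
\]
We bound $\cH_0(v_m)$ from below by the integrals over the balls $|y_j|\leq\rho$,
use weak lower semicontinuity, and let $\rho\to\infty$. This gives
$\sum_jH_j(v_j^\infty,v_j^\infty)\leq0$, so all the $v_j^\infty$ vanish by
Lemma~\ref{lem:spectral}. Then $\cH_1(v_m)\to0$, whereas $\cH_0(v_m)$ is bounded
below by a positive constant. This contradiction proves \eqref{eq:claim}.

We apply \eqref{eq:claim} to $v^\flat$. The space $E_{0,j}$ is the kernel of
$H_j$. By \eqref{eq:interaction} and \eqref{eq:tail}, the bilinear form
associated with $\cH$ therefore satisfies
$|\cH(\Theta_j^{-1}w,v')|\lesssim t^{-2}\norm w\norm{v'}$ for $w\in E_{0,j}$ and
$v'\in X$. Hence
\[
\cH(v^\flat)=\cH(v)+O(t^{-2}\norm v^2).
\]
It remains to estimate $\ell(v^\flat)$. Let $W_1z$ be the component of
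$\Theta_jv$ in $W_1Z_0$. Testing with $W_0Z_0$ and using \eqref{eq:pairings}, we
get $\norm{W_1z}\lesssim\alpha$. The component of $\Theta_jv$ in $E_h$ is
$O(|a^+|+|a^-|)$. Finally, by \eqref{eq:decay},
$\Omega(\Theta_j\Theta_k^{-1}w',w)=O(t^{-2})$ for fixed $w'\in E_{0,k}$ and
$w\in E_j$ with $k\neq j$. Thus
$\ell(v^\flat)\lesssim\alpha+|a^+|+|a^-|+t^{-2}\norm v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Write $\Theta_jv=(f,\eta,\zeta)$ and $d:=e^{-i\theta_j}\tilde u-\varphi_j$. By
\eqref{eq:v}, $\partial_t\Theta_jv=A_j\Theta_jv+(-ig_1,0,-g_2)$, where
\[
g_1=(\tilde n-N_j)f+d\eta+\eta f-e^{-i\theta_j}\cE_1,\qquad
g_2=2\Re(\bar df)+|f|^2+\cE_2 .
\]
With \eqref{eq:HOmega}, we obtain
\begin{equation}\label{eq:ode}
\frac d{dt}\Omega(\Theta_jv,w)+\Omega(\Theta_jv,A_jw)
=\dual{g_1}{f_w}+\tfrac12\dual{g_2}{\eta_w}.
\end{equation}
We conclude by \eqref{eq:interaction}.
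\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
The terms $\cE_1$ and $\cE_2$ contribute $O(\epsilon(t)\norm v)$, and we leave
them out. Write $F=\int\mathsf e-\chi\cdot\mathsf p+\vartheta|\eps|^2$, with
\begin{align*}
\mathsf e&:=|\nabla\eps|^2+\tfrac12\eta^2+\tfrac12|\nabla\zeta|^2
+\tilde n|\eps|^2+2\eta\Re(\bar\eps\tilde u)+\eta|\eps|^2,\\
\mathsf p&:=\Im(\bar\eps\nabla\eps)+\eta\nabla\zeta .
\end{align*}
Using \eqref{eq:v} and integrating by parts, with summation over $k$ and $l$, we
find
\begin{align*}
\frac d{dt}\int\mathsf e
&=\int\partial_t\tilde n\,|\eps|^2+2\eta\Re(\bar\eps\,\partial_t\tilde u),\\
\frac d{dt}\int\vartheta|\eps|^2
&=\int2\vartheta\eta\Im(\bar\eps\tilde u)+\partial_t\vartheta\,|\eps|^2
+2\nabla\vartheta\cdot\Im(\bar\eps\nabla\eps),\\
\frac d{dt}\int\chi\cdot\mathsf p
&=-\int(\chi\cdot\nabla\tilde n)|\eps|^2
+2\eta\Re(\bar\eps\,\chi\cdot\nabla\tilde u)\\
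&\quad+\int\partial_t\chi\cdot\mathsf p
+\partial_k\chi^l\big(2\Re(\partial_k\bar\eps\,\partial_l\eps)
+\partial_k\zeta\,\partial_l\zeta\big)-\tfrac12(\Delta\dv\chi)|\eps|^2\\
&\quad+\int\dv\chi\,\Big(\tfrac12\eta^2-\tfrac12|\nabla\zeta|^2
+\eta\Re(\bar\eps\tilde u)+\eta|\eps|^2\Big).
\end{align*}
The derivatives of $\chi$ and $\vartheta$ are $O(t^{-1})$ and are supported where
$|y_j|\geq\delta t/2$ for all $j$. By \eqref{eq:tail}, the terms which contain
them are bounded by a multiple of
$t^{-1}\big(\norm{v^\flat}^2+t^{-5}\norm v^2+\norm v^3\big)$. The other terms of
$dF/dt$ add up to
\[
\int|\eps|^2(\partial_t+\chi\cdot\nabla)\tilde n
+2\eta\Re\big(\bar\eps\,(\partial_t+\chi\cdot\nabla-i\vartheta)\tilde u\big).
\]
For $|y_j|\leq\delta t/2$, we have $\chi=c_j$ and
$\vartheta=\lambda_j+\frac14|c_j|^2$. There, the two transport operators
annihilate $N_j(y_j)$ and $e^{i\theta_j}\varphi_j(y_j)$ respectively, and they
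act on $m_j$ and $h_j$ as the time derivative at fixed $y_j$. Outside this ball,
the $j$-th terms in \eqref{eq:structure} contribute $O(t^{-3})$ because of their
decay. So both coefficients are $O(t^{-3})$ in $L^\infty$, and the last integral
is $O(t^{-3}\norm v^2)$.
\end{proof}

\section{Compactness}\label{sec:compact}

We prove Proposition~\ref{prop:compact}. Let $(u_m,n_m,\psi_m)$ be the solutions
$U_T$ along a sequence $T\to\infty$. By \eqref{eq:uniform}, they are uniformly
bounded in $X$. For the first component, we use the local mass argument of
\cite{CoLe11,IaLe14,MaMe06}.

Let $T_1>T_0$. For $m$ large, $u_m(T_1)$ is within $CT_1^{1-M}$ of the fixed
function $\tilde u(T_1)$ in $L^2$. Let $\omega$ be a smooth function which
vanishes on the unit ball and equals $1$ for $|x|\geq2$. Then
\[
\Big|\frac d{dt}\int\omega(x/\rho)|u_m|^2\Big|
=\frac2\rho\Big|\int\nabla\omega(x/\rho)\cdot\Im(\bar u_m\nabla u_m)\Big|
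\lesssim\frac1\rho .
\]
Choosing first $T_1$ and then $\rho$ large, we see that the mass of $u_m(t)$
outside a large ball is small, uniformly in $m$ and in $t$ in a bounded interval.
Together with the bound in $H^1$, this shows that these functions lie in a
compact subset of $L^2\cap L^4$.

The wave component $\mathsf n_m:=n_m+i|\nabla|\psi_m$ solves
$\partial_t\mathsf n_m=-i|\nabla|(\mathsf n_m+|u_m|^2)$. Hence
\[
\mathsf n_m(T_0)=e^{i(T_1-T_0)|\nabla|}\mathsf n_m(T_1)
+i\int_{T_0}^{T_1}e^{i(t-T_0)|\nabla|}|\nabla||u_m(t)|^2\,dt .
\]
For fixed $T_1$, the integral stays in a compact subset of $H^{-1}$. The first
term is within $CT_1^{1-M}$ of a fixed function in $L^2$. Since $T_1$ is
arbitrary, $(\mathsf n_m(T_0))$ is relatively compact in $H^{-1}$. Interpolating
with the bound in $H^1\times L^2$, we obtain relative compactness of
$(u_m,\mathsf n_m)(T_0)$ in $H^{3/4}\times H^{-1/4}$, as required. \qed

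\section{Optimality of the rate}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. Suppose that $v:=U-\sum_kR_k$ satisfies
$\norm v=o(t^{-2})$, and fix $j$ with $\kappa_j\neq0$. The sum of the waves
satisfies \eqref{eq:approx} with $\cE_2=O(t^{-\infty})$ and
\[
\cE_1=-\sum_le^{i\theta_l}(V_l\varphi_l)(t,y_l),\qquad
V_l:=\sum_{k\neq l}V_{lk}\varphi_k^2 .
\]
The computation leading to \eqref{eq:ode} applies with this sum in place of
$\tilde U$. For $w\in E_j$, it gives
\[
\frac d{dt}\Omega(\Theta_jv,w)+\Omega(\Theta_jv,A_jw)
=\dual{V_j\varphi_j}{f_w}+o(t^{-4}).
\]
Since $N_k(y)=\norm{\varphi_k}_{L^2}^2\Delta\Phi_{c_k}(y)+O(|y|^{-4})$ at
infinity, we have $V_j=\kappa_jt^{-3}+O(t^{-4}\jap y^m)$ for some $m$.

Take first $w_0:=W_0(i\varphi_j)$. Then $A_jw_0=0$, and
$\dual{V_j\varphi_j}{i\varphi_j}=0$ because $V_j$ is real. Integrating from
infinity, we get $\Omega(\Theta_jv,w_0)=o(t^{-3})$.

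Next, $\cL_1(i\varphi_j)=\varphi_j$ is orthogonal to $Z_j$, so $i\varphi_j$
belongs to $Z_{0,j}$. We may therefore take $w_1:=W_1(i\varphi_j)$, whose first
component is $-L_+^{-1}\varphi_j$. By Lemma~\ref{lem:ground}(3),
\[
\frac d{dt}\Omega(\Theta_jv,w_1)
=-\frac{\kappa_j\norm{\varphi_j}_{L^2}^2}{4\lambda_j\,t^3}+o(t^{-3}).
\]
Thus $t^2\Omega(\Theta_jv,w_1)$ has a nonzero limit, which contradicts
$\norm v=o(t^{-2})$.

Finally, let $y\neq0$ be parallel to $c$. Then $\Phi_c=1/(4\pi|y|)$ along the line
$\R y$, and
\[
\Delta\Phi_c(y)=(c\cdot\nabla)^2\Phi_c(y)=\frac{|c|^2}{2\pi|y|^3}.
\]
If the velocities lie on a line through the origin, choose $k$ with $c_k\neq0$.
Then $\kappa_j>0$ for every $j\neq k$. \qed

\begin{thebibliography}{99}

\bibitem{AlEs24}
V.~Alvarez and A.~Esfahani.
\newblock Multi-soliton solutions of Klein--Gordon--Zakharov system.
\newblock arXiv:2411.15487.

\bibitem{BeHe11}
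I.~Bejenaru and S.~Herr.
\newblock Convolutions of singular measures and applications to the Zakharov
system.
\newblock {\em J. Funct. Anal.}, 261:478--506, 2011.

\bibitem{BoCo96}
J.~Bourgain and J.~Colliander.
\newblock On wellposedness of the Zakharov system.
\newblock {\em Internat. Math. Res. Notices}, (11):515--546, 1996.

\bibitem{Ci92}
R.~Cipolatti.
\newblock On the existence of standing waves for a Davey--Stewartson system.
\newblock {\em Comm. Partial Differential Equations}, 17:967--988, 1992.

\bibitem{CoLe11}
R.~C\^ote and S.~Le~Coz.
\newblock High-speed excited multi-solitons in nonlinear Schr\"odinger equations.
\newblock {\em J. Math. Pures Appl.}, 96:135--166, 2011.

\bibitem{CoMaMe11}
R.~C\^ote, Y.~Martel, and F.~Merle.
\newblock Construction of multi-soliton solutions for the $L^2$-supercritical
gKdV and NLS equations.
\newblock {\em Rev. Mat. Iberoam.}, 27:273--302, 2011.

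\bibitem{Fa63}
K.~Fan.
\newblock Invariant subspaces of certain linear operators.
\newblock {\em Bull. Amer. Math. Soc.}, 69:773--777, 1963.

\bibitem{GiTsVe97}
J.~Ginibre, Y.~Tsutsumi, and G.~Velo.
\newblock On the Cauchy problem for the Zakharov system.
\newblock {\em J. Funct. Anal.}, 151:384--436, 1997.

\bibitem{GiVe06}
J.~Ginibre and G.~Velo.
\newblock Scattering theory for the Zakharov system.
\newblock {\em Hokkaido Math. J.}, 35:865--892, 2006.

\bibitem{GuNa26}
Z.~Guo and K.~Nakanishi.
\newblock Global dynamics above the ground state energy for the 3D Zakharov
system.
\newblock arXiv:2608.14993.

\bibitem{IaLe14}
I.~Ianni and S.~Le~Coz.
\newblock Multi-speeds solitary waves solutions for nonlinear Schr\"odinger
systems.
\newblock arXiv:1204.3985.

\bibitem{Ka24}
I.~Kadar.
\newblock Construction of multi-soliton solutions for the energy critical wave
equation in dimension 3.
\newblock arXiv:2409.05267.

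\bibitem{KrMaRa09}
J.~Krieger, Y.~Martel, and P.~Rapha\"el.
\newblock Two-soliton solutions to the three-dimensional gravitational Hartree
equation.
\newblock {\em Comm. Pure Appl. Math.}, 62:1501--1550, 2009.

\bibitem{LiZe22}
Z.~Lin and C.~Zeng.
\newblock Instability, index theorem, and exponential trichotomy for linear
Hamiltonian PDEs.
\newblock {\em Mem. Amer. Math. Soc.}, 275(1347), 2022.

\bibitem{Ma05}
Y.~Martel.
\newblock Asymptotic $N$-soliton-like solutions of the subcritical and critical
generalized Korteweg--de Vries equations.
\newblock {\em Amer. J. Math.}, 127:1103--1140, 2005.

\bibitem{MaMe06}
Y.~Martel and F.~Merle.
\newblock Multi solitary waves for nonlinear Schr\"odinger equations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 23:849--864, 2006.

\bibitem{MaMe16}
Y.~Martel and F.~Merle.
\newblock Construction of multi-solitons for the energy-critical wave equation in
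dimension 5.
\newblock {\em Arch. Ration. Mech. Anal.}, 222:1113--1160, 2016.

\bibitem{Me90}
F.~Merle.
\newblock Construction of solutions with exactly $k$ blow-up points for the
Schr\"odinger equation with critical nonlinearity.
\newblock {\em Comm. Math. Phys.}, 129:223--240, 1990.

\bibitem{Ri24}
G.~Rialland.
\newblock Multi-solitary waves for the one-dimensional Zakharov system.
\newblock arXiv:2412.14772.

\bibitem{Ri26}
G.~Rialland.
\newblock Existence of traveling waves for the two-dimensional Zakharov system.
\newblock arXiv:2603.12874.

\bibitem{SuSu99}
C.~Sulem and P.-L. Sulem.
\newblock {\em The nonlinear Schr\"odinger equation. Self-focusing and wave
collapse}.
\newblock Springer-Verlag, New York, 1999.

\bibitem{Za72}
V.~E. Zakharov.
\newblock Collapse of Langmuir waves.
\newblock {\em Sov. Phys. JETP}, 35:908--914, 1972.

\end{thebibliography}

\end{document}
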